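\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\def\Set{\textsc{Set}}
\def\Seq{\textsc{Seq}}
\def\Cyc{\textsc{Cyc}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\bY{\mathbf{Y}}
\def\bu{\mathbf{u}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\tO{\widetilde{O}}
\newcommand\cst{{\circledast}}

\begin{document}
\title[Exact-size sampling in linear time]{P\'olya Operators, Cycle Pointing,\\ and Exact-Size Sampling in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every class of unlabeled structures with a recursive
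specification over the basic species, cycle-pointed or not, has an exactly
uniform sampler of prescribed size $n$ that runs in expected time $O(n)$,
preprocessing included. If there are $a_n$ structures of size $n$, the sampler
reads $\log_2a_n+o(n)$ fair bits on average. No assumption is made on
irreducibility, periodicity or growth, and no oracle for real numbers is used.
Linear time was known for context-free specifications and for rooted nonplane
trees. As an application, the quadratic exact-size samplers of Bodirsky, Fusy,
Kang and Vigerske for free trees, cacti graphs and connected outerplanar graphs
are replaced by linear ones.
\end{abstract}

\maketitle

\section{Introduction}
A recursive decomposition of a combinatorial class can be turned into a random
generator in two classical ways. The \emph{recursive method}~\cite{NW,FZV}
decides how the size is shared among the parts of a structure. It reaches the
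target size exactly, but it needs large tables of counting coefficients.
\emph{Boltzmann samplers}~\cite{DFLS} need only values of generating series, but
the size of their output is random, and a prescribed size has to be obtained by
rejection.

For \emph{unlabeled} structures the decomposition must account for symmetries.
Bodirsky, Fusy, Kang and Vigerske~\cite{BFKV} introduced the cycle-pointing
operator for this purpose. They proved that a species with a cycle-pointed
recursive specification has a P\'olya--Boltzmann sampler whose cost is linear in
the size of the output, given an oracle for the series involved. If the
coefficients have the form $c\,\rho^{-n}n^{-3/2}$, this gives an exact-size
sampler of expected cost $O(n^2)$. Their examples include free trees, cacti
graphs and connected outerplanar graphs.

Exact-size sampling in linear time has since been achieved for conditioned
Galton--Watson trees by Devroye~\cite{Dev}, for labeled enriched trees by
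Panagiotou, Ramzews and Stufler~\cite{PRS}, and for irreducible context-free
specifications by Sportiello~\cite{Spo}. Bodini and Durand~\cite{BoDu} treat all
context-free specifications, and when the entropy is linear their sampler is
optimal to first order in random bits. These results do not cover P\'olya
operators. In that direction, Stufler~\cite{Stu} gives a linear-time sampler for
rooted nonplane trees in the real-arithmetic model, and announces an extension
to outerplanar graphs and other graph classes. The leap generators of Fusy and
Pivoteau~\cite{FP} handle several families of unlabeled trees in linear time,
with a distribution that is asymptotically uniform.

In this paper we treat \emph{all} recursive specifications over the basic
species, with or without cycle-pointing, and all sizes $n$ for which the number
$a_n$ of unlabeled structures is not zero. Our main result,
Theorem~\ref{thm:main}, provides an exactly uniform sampler with
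\[
\text{expected time } O(n)\qquad\text{and}\qquad
\log_2a_n+o(n)\ \text{ expected random bits}.
\]
The time is optimal, and so is the leading term of the number of bits whenever
$a_n$ grows exponentially. For the uniform distribution, this extends the
theorem of~\cite{BoDu} from sums and products to P\'olya operators. The sampler
runs on a word RAM with fair coins, a model asked for in~\cite{PRS}.

The proof rests on a dichotomy for the series that a specification can produce.
Some are \emph{regular}: their coefficients have complete asymptotic expansions.
Free trees are an example. For these we use the recursive method, and we replace
the large tables by the expansions, whose constants are extrapolated from a short
table. Exact coefficients are computed only in the rare event that a random
choice cannot be decided without them. This lazy refinement comes from Denise and
Zimmermann~\cite{DZ}, and the use of asymptotic estimates in place of tables was
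proposed by Bassino and Sportiello~\cite{BS}. We then show that only $o(n)$ steps
of the recursion involve large sizes, which bounds both the time and the
randomness.

The other series are \emph{wild}: they grow faster than any power at their
singularity. Examples are integer partitions and nonplane trees of bounded
height. Wild growth is always caused by a set construction. We draw the sizes of
its components as Poisson variables and force the size of one pointed component,
in the spirit of the probabilistic divide-and-conquer of Arratia and
DeSalvo~\cite{AD}. As in~\cite{Dev,BoDu}, rejection acts only on these sizes. We
show that it costs $O(n^{4/5})$ in total, however the set constructions are
nested.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} translates specifications into systems of equations and
fixes the complexity model. Section~\ref{sec:series} proves the dichotomy and
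shows how to compute coefficients. Section~\ref{sec:sampling} describes the two
samplers, combines them, and ends with examples.

\section{Preliminaries}\label{sec:prelim}
The coefficients of a series $Y$ are written $y_k$. We put
$\Theta=x\frac{\mathrm d}{\mathrm dx}$, and $A\succeq B$ means that $a_k\ge b_k$
for all $k$. The \emph{sections} of $Y$ modulo $p$ are the series
$\sum_{k\equiv r\ (p)}y_kx^k$. The letter $\kappa$ denotes positive constants,
and $\tO$ hides powers of $\log n$. All constants may depend on the
specification.

\subsection{Specifications}
We use the terminology of~\cite{BFKV}. In particular $\cA^\circ$ is the
cycle-pointed species of $\cA$, and $\cA^\cst$ is the subspecies in which the
marked cycle has length at least $2$. A species is \emph{finite} if it has
finitely many unlabeled structures, as do $\mathbf 1$, $X$, $\Set^{[k]}$ and
$\Cyc^{[k]}$.

\begin{definition}\label{def:spec}
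The \emph{terminals} are the species $\cF\in\{\Seq,\Set,\Cyc\}$, their versions
$\cF^\circ$ and $\cF^\cst$, and all finite species, cycle-pointed or not. A
species is \emph{specifiable} if it is defined by an admissible recursive
specification over terminals. Thus each unpointed variable is defined by $a+b$,
$a\cdot b$ or $\cF\circ b$, and each cycle-pointed variable by $p+q$, $p\star b$
or $\cP\circledcirc b$. Here $\cF$ and $\cP$ are terminals, $a,b$ are unpointed,
and $p,q$ are cycle-pointed. A substituted species has no structure of size $0$,
and each variable has finitely many structures of each size.
\end{definition}

Specifications whose terminals are themselves specifiable reduce to this form,
because substitution is associative and distributes over sums and products. We
delete empty variables, and we take cycles to be nonempty.

We recall three facts from~\cite[\S\S2--3]{BFKV}. First, each unlabeled
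$\cA$-structure of size $n$ underlies exactly $n$ unlabeled
$\cA^\circ$-structures. Second, each unlabeled structure of size $n$ corresponds
to $n!$ symmetries (rooted c-symmetries in the cycle-pointed case). Third, the
symmetries of a sum, a product or a substitution are assembled from those of the
parts, by copying structures and composing cycles. If $B$ is the ordinary
generating series of $\cB$, this gives the series $1/(1-B)$ for $\Seq\circ\cB$,
and
\begin{equation}\label{eq:rules}
\begin{aligned}
\Set\circ\cB&:\ U=\exp\sum_{i\ge1}\frac{B(x^i)}i,
&\qquad \Set^\cst\circledcirc\cB&:\ U\sum_{i\ge2}(\Theta B)(x^i),\\
\Cyc\circ\cB&:\ \sum_{i\ge1}\frac{\phi(i)}i\log\frac1{1-B(x^i)},
&\Cyc^\cst\circledcirc\cB&:\ \sum_{i\ge2}\phi(i)E(x^i),\quad E=\frac{\Theta B}{1-B}.
\end{aligned}
\end{equation}
Moreover $\cF^\circ\circledcirc\cB=(\cF\circ\cB)^\circ$, and $\Seq^\cst$ is
empty. A finite core gives a polynomial in the $B(x^i)$, with one monomial of
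coefficient $1/r!$ for each symmetry of size $r$. In the cycle-pointed case one
factor of each monomial is replaced by $(\Theta B)(x^i)$.

\subsection{P\'olya systems}
\begin{definition}
A \emph{P\'olya system} has finitely many unknowns. Each is a positive rational,
or $x$, or is defined from unknowns $A,B$ as one of
\[
A+B,\qquad AB,\qquad \frac1{1-A},\qquad\log\frac1{1-A},\qquad\exp A,\qquad
\Theta A,\qquad\sum_{i\ge2}w_iA(x^i).
\]
The last form is a \emph{replication}. Its weights $w_i$ are $1$, $1/i$,
$\phi(i)$, $\phi(i)/i$, or a finitely supported sequence of nonnegative
rationals.
\end{definition}

Expanding the equations yields weighted trees, called \emph{derivations}. A
derivation of a sum or a product is a choice or a pair. A derivation of
$1/(1-A)$, $\log\frac1{1-A}$ or $\exp A$ is an $r$-tuple of derivations of $A$,
with an extra weight $1$, $1/r$ or $1/r!$. In the last two cases we identify
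tuples up to rotation or permutation, and add their weights. A derivation of
$\Theta A$ is a derivation of $A$ with a marked atom. A derivation of a
replication is a pair $(i,\omega)$ of size $i|\omega|$ and extra weight $w_i$; a
factor $\phi(i)$ stands for the choice of a residue prime to $i$. So $y_k$ is the
total weight of the derivations of $Y$ of size $k$. A \emph{random derivation} of
a given size is drawn proportionally to its weight.

We require that each unknown has at least one derivation, and finitely many of
each size. We also require that $A(0)=0$ in sequences, logarithms, exponentials
and infinite replications, and that no equation $Y=\Theta A$ lies on a cycle of
the dependency graph. Then no branch of a derivation repeats an unknown with the
same size, since the repetition could be iterated. Hence, in a derivation of size
$k\ge1$, the number of nodes, the sum of the replication orders, and the total
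size of the $\Theta$-nodes are $O(k)$. It follows that $y_k=e^{O(k)}$, and that
the denominator of $y_k$ has $O(k\log(k+1))$ bits.

The \emph{components} of the system are the strongly connected components of the
dependency graph, after deletion of the edges that leave replications. A
component without a cycle is \emph{trivial}. Any other component is
\emph{linear} if its equations are affine in its own unknowns, and
\emph{nonlinear} otherwise. Gaussian elimination removes linear components, by
repeatedly replacing $Y=AY+B$ with $Y=B/(1-A)$. This only regroups the nodes of
the derivations, and it can be done on a specification as well. \emph{We always
assume that it has been done.}

If $Y$ depends on $A$ without passing through a replication, then
$A(x)=O(Y(x))$ for $x>0$ bounded away from $0$. If they lie in the same
component, then $Y\succeq\kappa x^cA$ for some $c$. In a nonlinear component we
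therefore have
\begin{equation}\label{eq:square}
Y\succeq\kappa x^cY^2 .
\end{equation}
Such a $Y$ has infinite support and is finite at its radius of convergence.

We say that an unknown \emph{presents} a species if its derivations are mapped in
linear time to structures of the same size, in such a way that each isomorphism
type receives total weight $1$. A random derivation then gives a uniform
unlabeled structure. By the facts recalled above, \eqref{eq:rules} turns a
specification into a P\'olya system that presents all its variables.
Cycle-pointed variables occur linearly, so none of them is recursive after
elimination. The recursive variables lie in nonlinear components, since the
identity automorphisms of $\cF$ make $\cF\circ\cB$ depend on $B(x)$ itself.

Call \emph{principal} the unknowns that present an unpointed variable or a
species $\Seq\circ\cB$. We shall use the following properties.
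\begin{itemize}
\item[(P1)] A derivation has at most one marked atom. A subtree that is rooted at
a principal unknown and avoids this atom affects the isomorphism type of the
output only through its own isomorphism type.
\item[(P2)] All unknowns $1/(1-A)$ and $\exp A$ are principal, and every cycle of
the dependency graph contains a principal unknown.
\end{itemize}

\subsection{The complexity model}\label{sec:model}
We use a RAM with words of $O(\log n)$ bits, which can read one fair bit in one
step. A quantity is \emph{negligible} if it is $O(n^{-K})$ for every $K$. It is
\emph{known} within a given time if, for every fixed $K$, it can be computed
within that time to absolute error $n^{-K}$.

Our samplers are described as exact algorithms that flip biased coins. Every bias
$q$ can be computed to $b$ bits in time $O((n+b)^c)$, with $c$ independent of
$K$. To flip the coin, we reveal the bits of a uniform real number until its
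position relative to $q$ is certain. More than $b$ bits are needed with
probability $O(2^{-b})$. If $q$ is known, we start the precise computation only
when the stored approximation does not suffice. For $K>c$, the flip is thus
\emph{exact} and takes constant expected time and bits, as in~\cite{DZ}.

A choice among $N\le n^{O(1)}$ options, whose weights have known prefix sums and
total $n^{\pm O(1)}$, is made by binary search with $O(\log N)$ coins. A coin
whose denominator is below $n^{-K/2}$ is reached with probability
$n^{O(1)-K/2}$. We take $K$ so large that all events of such probability can be
handled in polynomial time at no expected cost. A uniform integer in $[1..N]$
costs $\log_2N+O(1)$ expected bits, and no exact method uses fewer than
$\log_2N$~\cite{KY}.

\subsection{The recursive method}\label{sec:recursive}
A \emph{state} $(Y,k)$ with $y_k>0$ asks for a random derivation of $Y$ of size
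$k$. For a sum we choose a summand, for a product $AB$ a split $j+(k-j)$, and for
a replication a divisor $i$ of $k$, each proportionally to its contribution to
$y_k$. For $\Theta A$ we pass to $(A,k)$ and mark a uniform atom. In the other
three cases, for $k\ge1$, we generate $\Theta Y$ and forget the mark, using
\begin{equation}\label{eq:point}
\Theta\frac1{1-A}=\frac1{1-A}\cdot\Theta A\cdot\frac1{1-A},\qquad
\Theta\log\frac1{1-A}=\Theta A\cdot\frac1{1-A},\qquad
\Theta e^A=\Theta A\cdot e^A .
\end{equation}
The series on the right are added as auxiliary unknowns, and their marks are
never drawn. These rules also give recurrences for the coefficients. With exact
arithmetic they yield a polynomial-time algorithm~\cite{NW,FZV}, which we call
the \emph{slow sampler}. It takes care of bounded sizes, so we assume that $n$ is
large.

Throughout we put $m=\lfloor n^\varepsilon\rfloor$. The constant
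$\varepsilon\le1/10$ is so small that the slow sampler, and the tabulation of all
its choices, take time $O(\sqrt n)$ for sizes up to $m$.

\section{Regular and Wild Series}\label{sec:series}

\subsection{A dichotomy}
\begin{definition}
Let $Y\succeq0$ converge for $|x|<\xi$, and put $\bar y_k=y_k\xi^k$. The series
$Y$ is \emph{wild at $\xi$} if $t^KY(\xi e^{-t})\to\infty$ as $t\downarrow0$, for
every $K$. It is \emph{regular at $\xi$} if the following hold for some $p$.
\begin{itemize}
\item[(R1)] $Y$ continues analytically to a larger disc, slit radially from the
points $\zeta$ with $\zeta^p=\xi^p$. At each such point it has an asymptotic
expansion to all orders in terms $t^\alpha\log^bt$, where $t=1-x/\zeta$,
$\alpha\in\mathbb C$ and $b\in\mathbb N$. The expansion holds in every sector
$|\arg t|\le\theta<\pi$, and has finitely many terms with $\Re\alpha$ below any
bound.
\item[(R2)] Each residue class modulo $p$ is either \emph{small}, meaning that
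$\bar y_k$ decays exponentially on it, or \emph{large}, meaning that
$\bar y_k\asymp k^\alpha\log^bk$ on it for large $k$, with $\alpha\in\mathbb R$
and $b\in\mathbb N$.
\end{itemize}
A series satisfying (R1) is \emph{Puiseux} if near each $\zeta$ it equals a
convergent Laurent series in some $t^{1/\nu}$. It is \emph{log-Puiseux} if it
equals a polynomial in $\log t$ with such coefficients.
\end{definition}

By singularity analysis~\cite[Ch.~VI]{FS}, (R1) transfers term by term. On each
residue class, $\bar y_k$ has an expansion to all orders in terms
$k^{-\alpha-1}\log^bk$.

\begin{lemma}\label{lem:closure}
A log-Puiseux series is regular. Each of the properties regular, log-Puiseux and
Puiseux is preserved by sums, products and $\Theta$, and passes from $Y$ at
$\xi^i$ to $Y(x^i)$ at $\xi$.
\end{lemma}
\begin{proof}
A section of a log-Puiseux series is log-Puiseux, and its expansions at the
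points $\zeta$ are proportional. If they have no singular term, the class is
small. Otherwise the leading singular term shows that it is large.

The statements on local expansions are clear, since $1-(x/\zeta)^i$ is a
polynomial in $t$ with a simple zero at $0$. It remains to check (R2) for the
product of two nonzero sections. If both are small, so is the product. If exactly
one is large, the product has the order of that one. If both are large, of orders
$f(k)$ and $g(k)$, then splitting the convolution in the middle gives the order
$f(k)\sum_{j\le k}g(j)+g(k)\sum_{j\le k}f(j)$, which has the required form.
\end{proof}

The treatment of nonlinear components in the next proof follows the
Drmota--Lalley--Woods theorem~\cite[\S VII.6]{FS} and its extension to reducible
systems~\cite{BaDr}. See~\cite{PS} for a related analysis of labeled
specifications.

\begin{proposition}[dichotomy]\label{prop:dich}
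Let $0<\xi<1$, and let $Y$ be an unknown of a P\'olya system that converges for
$|x|<\xi$. Then $Y$ is regular or wild at $\xi$. It is log-Puiseux if
$Y(\xi e^{-t})=O(\log(1/t))$, and Puiseux if $Y(\xi)<\infty$.
\end{proposition}
\begin{proof}
The statement is trivial if $\xi$ is smaller than all radii of convergence. By
induction on the number of squarings needed to reach that range, we may assume it
at $\xi^i$ for all $i\ge2$. For fixed $\xi$ we treat the components in order of
dependency. If an input of a component is wild, so are its members. Likewise,
each of the two upper bounds in the statement passes from a member to the inputs.
So we assume that the inputs are regular.

\emph{Sums, products, $\Theta$ and replications} are covered by
Lemma~\ref{lem:closure}. Indeed, a tail $\sum_{i>I}w_iA(x^i)$ has radius greater
than $\xi$ when $I$ is large.

\emph{Sequences and logarithms.} Here $A(\xi)\le1$, so $A$ is Puiseux. A zero
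$\zeta$ of $1-A$ in the closed disc requires $A(\xi)=1$ and $(\zeta/\xi)^k=1$ on
the support of $A$. Hence $1/(1-A)$ is Puiseux and its logarithm is log-Puiseux.
The logarithm is Puiseux when $A(\xi)<1$.

\emph{Exponentials.} If $A(\xi)<\infty$, then $A$ and $Y=e^A$ are Puiseux.
Otherwise (R2) shows that $A(\xi e^{-t})$ is either at least
$\kappa\log^2(1/t)$, in which case $Y$ is wild, or of order $\log(1/t)$. In the
latter case $A$ is log-Puiseux. Since $|A(x)|\le A(|x|)$, its expansions have the
form
\begin{equation}\label{eq:czeta}
A=c_\zeta\log(1/t)+c'_\zeta+(\text{terms with }\alpha>0),\qquad
|c_\zeta|\le c:=c_\xi,\quad c>0 .
\end{equation}
So $Y$ satisfies (R1) and grows like $t^{-c}$. As $\Re c_\zeta=c$ forces
$c_\zeta=c$, we get $\bar y_k=k^{c-1}(\pi(k)+o(1))$, where $\pi$ is periodic and
not identically zero. Let $d$ be the gcd of the support of $A$. Write
$A=A_0+A_1$, where $A_0$ is a truncation whose support already has gcd $d$. The
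same estimate applies to $e^{A_1}$, and $e^{A_0}$ has a positive coefficient at
every large multiple of $d$. Hence $\bar y_k\asymp k^{c-1}$ when $d\mid k$, and
$y_k=0$ otherwise. This is (R2).

\emph{Nonlinear components.} Write the component as $\bY=\mathbf H(\bu,\bY)$,
with inputs $\bu$. By~\eqref{eq:square}, $\bY$ and $\bu$ are finite at $\xi$. So
the inputs are Puiseux, the arguments of sequences and logarithms are less than
$1$ at $\xi$, and $\mathbf H$ is analytic at all values taken on the closed disc.
The Jacobian $J(x)=\partial_\bY\mathbf H$ is irreducible, and
\begin{equation}\label{eq:jac}
\Theta\bY=J\,\Theta\bY+\mathbf V,\qquad \mathbf V\succeq0,\quad\mathbf V\ne0 .
\end{equation}
Hence $J(x)$ has spectral radius less than $1$ for $0<x<\xi$, and at most $1$ at
$\xi$.

Let $|\zeta|=\xi$. If $I-J(\zeta)$ is invertible, then near $\zeta$ the vector
$\bY$ is an analytic function of $\bu$. If it is not, Wielandt's theorem
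applies~\cite[\S8.4]{HJ}: a complex matrix that is dominated by an irreducible
nonnegative matrix with the same spectral radius has entries of the same modulus.
Thus $|J_{ab}(\zeta)|=J_{ab}(\xi)$ for all $a,b$. By nonlinearity, for each
member $Y$ some entry of $J$ dominates $\kappa x^cY$. So $(\zeta/\xi)^k$ is
constant on the support of $Y$. Therefore $\zeta/\xi$ is a root of unity of
bounded order, and $Y(\zeta x/\xi)$ is proportional to $Y(x)$.

This leaves the point $\zeta=\xi$, when $J(\xi)$ has spectral radius $1$. The
proper principal submatrices of $J(\xi)$ have smaller spectral radius. So the
implicit function theorem eliminates all unknowns but one, and leaves an equation
$y=h(\bu,y)$. At the point considered, $h_y=1$, and $h_{yy}>0$ by positivity and
nonlinearity. Weierstrass preparation gives $y=h_1(\bu)\pm\sqrt{h_2(\bu)}$ with
$h_1,h_2$ analytic, and this is a convergent Puiseux series in $t$. Compactness
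of the circle gives (R1).
\end{proof}

\subsection{Computing the coefficients}
\begin{lemma}\label{lem:tables}
Let $\rho<1$ be the radius of convergence of an unknown, and let $Y$ be an unknown
that is regular at $\xi=\rho^i$. Then $\rho$ and all $\bar y_k$ with $k\le n$ are
known in total time $O(n)$. The same holds for $\xi=1$ if $Y$ is log-Puiseux at
$1$.
\end{lemma}
\begin{proof}
Call a constant \emph{cheap} if it is known in time $\tO(\sqrt n)$. Suppose that
$f(k)$ can be evaluated in time polynomial in $k$ and in the number of bits
required. Suppose also that, on a class modulo $p$, it has an expansion
$\sum_\alpha k^\alpha P_\alpha(\log k)$ to all orders, with cheap exponents. We
claim that the coefficients of the polynomials $P_\alpha$ are cheap.

Truncate the expansion with error $O(k^{-N})$. Fix an integer $q>1$ with
$q\equiv1\pmod p$ for which the remaining numbers $q^\alpha$ are distinct. As a
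function of $j$, the truncation of $f(q^jk)$ is a combination of the linearly
independent sequences $j^bq^{j\alpha}$. Solving a fixed linear system therefore
recovers the coefficients of $k^\alpha P_\alpha(\log k+j\log q)$, as a polynomial
in $j$, with error $O(k^{-N})$. For a given $\alpha$ this determines $P_\alpha$
with error $k^{-N+O(1)}$. Taking for $k$ a small power of $n$, and then $N$ large,
proves the claim.

To compute $\rho$, follow dependencies from the given unknown. We reach a sequence,
a logarithm or a nonlinear component whose radius is a power $\rho^j$ and whose
inputs have larger radii. For such an unknown $Z$, the series $\Theta Z$ is
Puiseux and has a large class. On that class, $\log[x^k]\Theta Z$ has an expansion
with rational exponents and leading term $-jk\log\rho$. So $\rho$ is cheap.

The claim now applies to log-Puiseux unknowns, whose exponents are rational. In
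particular the constants $c_\zeta$ of~\eqref{eq:czeta} are cheap, because
$k\bar a_k=\sum_\zeta c_\zeta(\xi/\zeta)^k+o(1)$. Every exponent produced in
Proposition~\ref{prop:dich} is a rational number plus an integer combination of
such constants. So the claim applies to $\bar y_k$.

For $k\le m$ we use the exact coefficients. For $k>m$, a fixed number of terms of
the expansion gives error $n^{-K}$. Cut this range into $O(\sqrt n)$ blocks
$[k_0,k_0+\sqrt{k_0}]$. On each block and residue class, a Taylor polynomial of
bounded degree has the same accuracy. It is prepared in time $\tO(1)$ and evaluated
in constant time.
\end{proof}

\subsection{Decomposition into terms}
Different sizes may be governed by different singularities. To separate them, we
expand the nonrecursive part of a specification. The \emph{primitive} series are
the following.
\begin{itemize}
\item[(a)] The series $U$ of a recursive variable, and $\Theta U$.
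\item[(b)] The series $U$ of a nonrecursive $\Seq\circ\cB$ or $\Cyc\circ\cB$, and
$\Theta U$; the series $E$ of~\eqref{eq:rules}; and, when $B=x^c$, the series
$\sum_{j\ge2}c(j-1)x^{cj}$ of $\Cyc^\cst\circledcirc\cB$.
\item[(c)] The series of a nonrecursive $\Set\circ\cB$.
\end{itemize}

\begin{definition}
A \emph{term} is a finite product $\kappa x^c\,D(x)\prod_fU_f(x^{i_f})$ with
$\kappa$ rational and each $U_f$ primitive. The factors of type (c) are its
\emph{set factors}. The series $D$ is one of the following:
\begin{itemize}
\item $1$, in which case the term is \emph{plain};
\item $\sum_{j\ge j_0}(\Theta B)(x^{ij})$ with $j_0\in\{1,2\}$, where the series
of $\Set\circ\cB$, evaluated at $x^i$, is a set factor;
\item a tail $\sum_{j>I}\phi(j)E(x^j)$ whose radius exceeds that of the rest of
the product.
\end{itemize}
\end{definition}

We add terms to the system as new unknowns. When $C$ is considered at $\xi$, an
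unknown reached from $C$ through replications whose orders have product $i$ is
considered at $\xi^i$, which we call its \emph{level}. We say that $C$ is
\emph{fully regular} at $\xi$ if all these unknowns, and the auxiliary ones
of~\eqref{eq:point}, are regular at their levels, and log-Puiseux if $\xi=1$. For
$\xi<1$, Proposition~\ref{prop:dich} and its proof show that an unknown that is
not wild is fully regular.

\begin{lemma}\label{lem:terms}
\begin{itemize}
\item[(i)] Let $C$ be a term other than a monomial. For every modulus, all nonzero
sections of $C$ have the same radius. Moreover, for some $q\ge1$ we have
$c_{k+q}\ge\kappa\,c_k(k+1)^{-O(1)}$ for all $k$.
\item[(ii)] A term or unpointed variable that converges for $|x|<\xi\le1$ is fully
regular or wild at $\xi$. In the first case it is rational if $\xi=1$. A term is
wild only if one of its set factors is.
\item[(iii)] The series of an unpointed variable is a finite sum of plain terms.
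The series of a cycle-pointed variable is a finite sum of terms, of series
$\kappa x^c\sum_{j\ge2}\phi(j)E(x^j)$ with $E$ of radius less than $1$, and of
\emph{remainders}. A remainder contributes an exponentially small fraction of the
$n$-th coefficient.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $U$ count sequences or multisets. If $u_j>0$, adding a fixed structure of
size $j$ shows that $U\succeq x^jU$. The residues of the support form a group, so
both assertions hold for $U$. If $U$ is recursive, \eqref{eq:square} gives
$U\succeq\kappa x^qU$ and $U\succeq\kappa x^{cp}U^{p+1}$. The latter implies
$U_r\succeq\kappa x^{cp}U_rU_{r'}^p$ for any two sections modulo $p$, and again
both assertions follow. The last series in (b) is explicit. The coefficients of
the remaining primitive series are within polynomial factors of those just
treated.

The second assertion passes from a factor to a product. For the first, choose a
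factor $U_f(x^{i_f})$ of least radius, and note that the radius of $D$ is not
smaller. Every nonzero section of $C$ dominates a monomial times a nonzero section
of this factor.

(ii) Let $\xi<1$. Only the last assertion needs proof. A recursive variable is
finite at its level. In type (b), the series $1/(1-B)$ is Puiseux. So factors of
types (a) and (b) are not wild. The factor $D$ either converges beyond $\xi$ or is
dominated by $\Theta$ applied to a set factor.

Let $\xi=1$. A recursive variable has infinitely many positive integer
coefficients and is finite at its radius. So its radius is less than $1$, and it
cannot occur. The argument of a sequence or cycle satisfies $B(1)\le1$, so that
$B=x^c$. If $\cB$ is infinite, then $\Set\circ\cB$ is wild, since its series
dominates a product of arbitrarily many factors $1/(1-x^c)$. If no such set
occurs, then all variables and factors involved are rational, with poles at roots
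of unity. So is $\Theta Y$ for every intermediate unknown $Y$
of~\eqref{eq:rules}. All these series are log-Puiseux at $1$.

(iii) Expand sums, products and finite cores, and stop at primitive series. This
proves the first statement. Expand each pointed factor by the Leibniz rule and by
the identity $\Theta U=U\sum_{j\ge1}(\Theta B)(x^j)$ for sets. We obtain terms,
and series $T\sum_{j\ge2}\phi(j)E(x^j)$ where $T$ is plain and $E$ has radius
$\rho_E<1$. All these steps merely partition the derivations.

If $T$ is not a monomial, split off the terms with $j\le I$. The remaining sum
over $j>I$ has radius at least $\rho_E^{1/(I+1)}$. If $T$ has radius less than
$1$, its product with this tail is a term when $I$ is large.

If $T$ has radius $1$, take $I=q+1$, with $q$ given by (i) for $T$. Suppose that
the tail contributes to size $n$. Then $n=jk+l$ with $j>I$, $e_k>0$ and
$[x^l]T>0$. Choose $j'\equiv j\pmod q$ with $2\le j'\le I$. By (i), $l+(j-j')k$
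lies in the support of $T$, so $n$ lies in the support of the term
$T(x)E(x^{j'})$. This term is regular at its radius $\rho_E^{1/j'}$, and $n$ is in
a large class by (i). Its $n$-th coefficient is therefore at least
$\rho_E^{-n/I}n^{-O(1)}$. So the product of $T$ and the tail is a remainder.
\end{proof}

For wild series we need no asymptotic formula. The following bound suffices.

\begin{lemma}\label{lem:growth}
Let $A$ be a finite sum of plain terms that converges for $|x|<\xi\le1$. There is
a constant $\beta\ge1$ such that, for $x=\xi e^{-t}$ and small $t>0$,
\[
\Theta A(x)\le A(x)\bigl(t^{-1}\log(2+A(x))\bigr)^\beta .
\]
\end{lemma}
\begin{proof}
We use induction on the nesting depth of the set factors. The bound is preserved
by sums. It is also preserved by products, because logarithmic derivatives add and
every factor is bounded below near $\xi$. It holds for a regular factor, whose
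derivative is $t^{-O(1)}$. For the series $U$ of $\Set\circ\cB$, the condition
$B(0)=0$ gives
\[
\frac{\Theta U(x)}{U(x)}=\sum_{j\ge1}(\Theta B)(x^j)\le\frac{\Theta B(x)}{1-x}.
\]
Apply the induction hypothesis to $B$, and use $B\le\log U$ and
$1-x\ge1-e^{-t}$.
\end{proof}

\section{Application to Random Generation}\label{sec:sampling}

\subsection{Samplers for regular series}
Consider a P\'olya system that satisfies (P1) and (P2). Let $C$ be an unknown that
is fully regular at its radius $\rho\le1$, and let $n$ lie in a large class. Put
$s=\lceil\sqrt{\log n}\,\rceil$. For each principal unknown and each $k\le s$,
list one derivation for every isomorphism type of size $k$. Exhaustive search does
this in time $2^{O(s\log s)}=n^{o(1)}$.

The sampler is shown in Figure~\ref{fig:regular}. Each state is normalized at its
level. Only finitely many levels have large classes, so all estimates below are
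uniform in the level.

\begin{figure}[ht]
\fbox{\begin{minipage}{.93\textwidth}
{\bf Algorithm} $\textsc{Regular}(C,n)$. Start from $(C,n)$ and treat each state
$(Y,k)$ as follows.
\begin{enumerate}
\item If $k\le s$ and $Y$ is principal, take a uniform element of the list.
\item If $k>s$ and $k$ lies in a small class of $Y$, call the slow sampler.
\item Otherwise apply one rule of Section~\ref{sec:recursive}, and treat the new
states.
\end{enumerate}
Finally, if the marked atom falls in a subtree taken from a list, redraw that
subtree with the slow sampler.
\end{minipage}}
\caption{The sampler for a fully regular series.}\label{fig:regular}
\end{figure}

\begin{lemma}[few large states]\label{lem:few}
There is a $\delta>0$ such that, for all $k\ge s$, the expected number of states of
$\textsc{Regular}(C,n)$ with size in $(k,2k]$ is $O(nk^{-\delta})$.
\end{lemma}
\begin{proof}
These states form paths in the recursion tree. There are at most $n/k$ paths, since
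their first states are incomparable. No path continues through a replication, which
at least halves the size. It suffices to bound the expected length of one path,
given its first state.

Let $\xi$ be the level of the path, and put $x=\xi e^{-1/k}$. Every state $(Y,k')$
of the path, except possibly the last, lies in a large class. Hence a set of
derivations of $Y$ with generating series $F$ has probability
\begin{equation}\label{eq:chernoff}
f_{k'}/y_{k'}\le k^{O(1)}F(x)
\end{equation}
in that state.

We first bound the number of steps spent at one node of the derivation. At a node
$Y=\exp A$, each use of~\eqref{eq:point} removes a child. We have
$A(x)=\log Y(x)=O(\log k)$. So~\eqref{eq:chernoff}, with
$F=\sum_{j\ge r}A^j/j!$, shows that the expected number of children is $O(\log k)$.
At a sequence, the pointed atom lies in the middle half with probability
$1/2+o(1)$, and then both remaining sequences have at most $3/4$ of the size. So
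the path stays there for $O(1)$ expected steps. A logarithm leads to a sequence,
and every other node takes one step.

We next bound the number of nodes. The path meets each component in a single
stretch, so consider a stretch in a nonlinear component. Its unknowns are Puiseux
and finite at $\xi$, so $\Theta\bY(x)=O(k^{1-1/\nu})$ for some $\nu$.
By~\eqref{eq:jac} we have $\sum_lJ^l\mathbf V\le\Theta\bY$ at $x$. Since $J$ is
irreducible, the entries of $\mathbf v=\sum_lJ(x)^l\mathbf 1$ are then bounded by
some $R=O(k^{1-1/\nu})$. Now $J(x)\mathbf v=\mathbf v-\mathbf 1\le(1-1/R)\mathbf v$,
so the entries of $J(x)^l$ are at most $R(1-1/R)^l$. The derivations that have a
branch starting with $l$ steps inside the component have generating series at most
$J^l\bY$. By~\eqref{eq:chernoff}, the expected length of the stretch is
$O(R\log k)$.

The bounds for one node hold conditionally on the past. So the expected length of
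the path is $O(k^{1-1/\nu}\log^2k)$.
\end{proof}

\begin{proposition}\label{prop:regular}
Up to isomorphism, $\textsc{Regular}(C,n)$ returns the structure of a random
derivation of size $n$. It can be implemented in expected time $O(n)$, with at most
$n\log_2(1/\rho)+o(n)$ expected random bits.
\end{proposition}
\begin{proof}
Correctness follows from Section~\ref{sec:recursive} and (P1). We prepare the tables
of Lemma~\ref{lem:tables}, and the exact tables for sizes up to $m$. In the
definition of the coins we replace $\rho$ by a rational number within $n^{-K}$ of
it. The normalization cancels from the law of each choice, so this keeps the sampler
exact and makes all biases rational.

Consider a state of size $k$ in step (3). If $k\le m$, its choice is a binary search
with $O(\log(k+2))$ coins. Let $k>m$. A sum needs one coin. For a replication we scan
the divisors in time $O(k)$ and use $\tO(1)$ bits; when $\rho<1$, only boundedly many
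orders have a weight that is not negligible.

For a product $Y=AB$ we use rejection. Define $\hat a_j\ge\bar a_j$ to be
$\kappa(j+1)^\alpha\log^b(j+2)$ on a large class, $\kappa(j+1)^{-N}$ on a small
nonzero class, and $0$ on a zero class. Define $\hat b_j$ likewise. For a large
constant $N$, the convolution estimate in Lemma~\ref{lem:closure} gives
$\sum_j\hat a_j\hat b_{k-j}=O(\bar y_k)$. Divide $[0..k]$ into $O(\log k)$ cells,
according to the residue of $j$, the half containing $j$, and the dyadic range of
$\min(j,k-j)$. On each cell, $\hat a_j\hat b_{k-j}$ varies by a bounded factor. So we
have a rational envelope that is constant on cells and has total mass $O(\bar y_k)$.
Rejection from it takes $O(1)$ expected trials, each of cost $\tO(1)$.

A state of size $k$ in a large class creates a state of size $j$ in a small class
with probability at most $k^{O(1)}e^{-\kappa j}$. The resulting calls in step (2)
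therefore have expected cost $(\log k)^{O(1)}$. By (P2), a state of size at most $s$
reaches the lists after boundedly many steps.

Apart from scanning divisors and from step (1), each state of size $k>s$ thus
accounts for $(\log k)^{O(1)}$ expected time and bits. By Lemma~\ref{lem:few}, summed
over dyadic ranges, the total is $O(ns^{-\delta/2})=o(n)$. The replication states
have total size $O(n)$, because nested ones at least halve in size. So scanning,
copying and writing the output take time $O(n)$.

Finally, a state of step (1) with size $k$ and level $\rho^i$ produces $ik$ atoms of
the output. It uses
\[
\log_2y_k+O(1)\le ik\log_2(1/\rho)+O(\log s)
\]
expected bits. The expected number of such states is $O(ns^{-\delta})$, so together
they use at most $n\log_2(1/\rho)+o(n)$ bits.
\end{proof}

\subsection{Samplers for wild terms}
Let $C$ be a term that is wild at its radius $\rho\le1$, and suppose that $c_n>0$.
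Write $C=TM$, where $M$ is the product of the wild set factors. Then
\[
M=e^G,\qquad G(x)=\sum_{j\ge1}\frac{A(x^j)}j,\qquad A(x)=\sum_fB_f(x^{i_f}),
\]
where the $\cB_f$ are the arguments of these factors. Let $d$ be the gcd of the
support of $A$. The \emph{profile} of a derivation consists of the size $j$ of its
$T$-part and the numbers $N_l$ of its $G$-components of each size $l$.

Fix a rational parameter $z<\rho$. For $1\le l\le n$ put $\lambda_l=g_lz^l$. For
$0\le j\le n$ put $\tau_j=z^j[x^j]T$ if $j\equiv n\pmod d$, and $\tau_j=0$ otherwise.
Let
\[
\tau=\sum_j\tau_j,\qquad W=\sum_j\frac{\tau_j}{\max(1,n-j)},
\]
and let $\Lambda$ be a rational upper bound for $\max(1,\max_ll\lambda_l)$, tight
within a factor $2$. One trial is shown in Figure~\ref{fig:wild}.

\begin{figure}[ht]
\fbox{\begin{minipage}{.93\textwidth}
{\bf Algorithm} $\textsc{Trial}(C,n)$.
\begin{enumerate}
\item Draw $j$ with probability $\tau_j/(W\max(1,n-j))$.
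\item Draw independent $N_l\leftarrow\mathrm{Pois}(\lambda_l)$ for $l\le n$. Put
$S=\sum_llN_l$ and $r=n-j-S$.
\item If $r\ge1$, then with probability $r\lambda_r/\Lambda$ increase $N_r$ by one
and accept.\\
If $j=n$ and $S=0$, accept with probability $1/\Lambda$. In all other cases, reject.
\end{enumerate}
\end{minipage}}
\caption{One trial for the profile of a wild term.}\label{fig:wild}
\end{figure}

\begin{lemma}\label{lem:trial}
A trial returns each profile of size $n$ with probability $w/\Omega$, where $w$ is
the total weight of the derivations with that profile and
$\Omega=z^{-n}W\Lambda\exp\sum_l\lambda_l$.
\end{lemma}
\begin{proof}
Let $\pi$ be the law of the Poisson vector, and $\mathbf e_r$ the $r$-th unit vector.
We have $\lambda_r\pi(\mathbf N-\mathbf e_r)=N_r\pi(\mathbf N)$. So a profile
$(j,\mathbf N)$ with $j<n$ is returned with probability
\[
\frac{\tau_j}{W(n-j)}\sum_r\frac{rN_r}{\Lambda}\,\pi(\mathbf N)
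=\frac{\tau_j\,\pi(\mathbf N)}{W\Lambda}
=\frac1\Omega\,[x^j]T\,\prod_l\frac{g_l^{N_l}}{N_l!}.
\]
For $j=n$ the middle expression is obtained directly.
\end{proof}

\begin{lemma}\label{lem:profile}
In time $O(n)$ one can choose $z$ and prepare tables so that $\log\Omega$ is known,
and the expected time of a trial, divided by its probability of acceptance, is
$O(n^{4/5})$.
\end{lemma}
\begin{proof}
Let $S$ be as in step (2), and let $\sigma^2=\sum_ll^2\lambda_l$ be its variance. Our
choice will satisfy $z\to\rho$ and $\EE S\le2n$. The least $j$ with $\tau_j>0$ is
bounded, so $\tau\ge\kappa$. The probability of acceptance is
\begin{equation}\label{eq:acc}
\frac1{W\Lambda}\sum_j\tau_j\,\PP(S=n-j).
\end{equation}
We use two facts about $S$. Since $M$ counts multisets, $M\succeq x^uM$ for every $u$
in its support, and this support contains all large multiples of $d$. For such $u$,
\begin{equation}\label{eq:shift}
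\PP(S=k+u)\ge z^u\,\PP(S=k)\qquad(k+u\le n).
\end{equation}
Next, write $S$ as a sum of arbitrarily many independent and identically distributed
variables. The Berry--Esseen theorem then shows that the distribution function of
$(S-\EE S)/\sigma$ differs from the standard normal one by
\begin{equation}\label{eq:BE}
O\Bigl(\sigma^{-3}\sum_ll^3\lambda_l\Bigr).
\end{equation}

Step (2) is implemented with a cutoff $L_0\le\sqrt n$. For $l\le L_0$ we draw $N_l$ by
binary search. For the larger sizes we draw the total number of components, which is
Poisson, and then each size by binary search. A Poisson law of mean $\lambda$ has
negligible mass beyond $6\lambda+\log^2n$. Up to that point it is tabulated from the
ratios of consecutive probabilities, at constant cost per entry in floating-point
arithmetic with $O(\log n)$ bits. The tables thus cost $O(n)$, and a trial takes
expected time $\tO(L_0+\sum_{l>L_0}\lambda_l)$. By Lemma~\ref{lem:terms} there are two
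cases.

\medskip
\emph{Case 1: $A$ is regular at $\rho$.} Let $h(k)=k^\alpha\log^bk$ be the largest
order of $ka_k\rho^k$ on a residue class. As $M$ is wild, either $\alpha>0$, or
$\alpha=0<b$. If $\rho=1$, then $\alpha\ge1$ and $b=0$. Write $z=\rho e^{-1/L}$. For
large $L\le n$ and $r=1,2,3$ we have
\begin{equation}\label{eq:moments}
\sum_{l\le n}l^r\lambda_l\asymp L^rh(L),\qquad \Lambda=\tO(h(L)).
\end{equation}
For $\rho<1$ this follows from (R2), since $G-A$ converges beyond $\rho$. For $\rho=1$,
the summand $A(x^j)/j$ contributes $O(j^{-1-\alpha}L^{r+\alpha})$ to the sum, and
$lg_l=\sum_{k\mid l}ka_k=O(l^\alpha\log(l+1))$.

We choose $z$ so that $|\EE S-n|\le\sigma/2$. Then
\[
Lh(L)\asymp n,\qquad\sigma^2\asymp nL,\qquad L=o(\sigma).
\]
Let us check that $z$ and the weights can be computed. If $\rho<1$, then $G$ and $T$
are not wild, since a factor $D$ attached to $M$ satisfies $D\preceq\Theta G$. So
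Lemma~\ref{lem:tables} applies to them. If $\rho=1$, then $L=O(\sqrt n)$, the series
$A$ is rational, and $T$ is a rational series times $D$. Weights of index beyond
$L\log^2n$ are negligible, and the others are found in time $\tO(L)$ by sieving and
linear recurrences. We find $z$ by $O(\log n)$ bisection steps. Each evaluates $\EE S$
to error $o(\sigma)$ in time $\tO(n^{2/3})$, as follows. If $L\le n^{2/3}$, only the
first $L\log^2n$ summands matter. Otherwise we use prefix sums of $lg_l\rho^l$, and
treat $e^{-l/L}$ as constant on blocks of length $n^{1/3}$. The error is then
$O(n^{2/3})$, while $\sigma\ge\kappa n^{5/6}$.

The cofactor satisfies
\begin{equation}\label{eq:cofactor}
\sum_{j\le\sigma/2}\tau_j\ge\tau/2,\qquad \tau_j=O(\tau/n)\ \text{ for }j>n/2,
\qquad\text{and so}\qquad W=\tO(\tau/n).
\end{equation}
For $\rho<1$ this follows from $L=o(\sigma)$, because $\tau_j$ has order
$j^{\alpha'}(\log j)^{b'}e^{-j/L}$ on a large class and decays exponentially on a small
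one. For $\rho=1$ it follows from $L\log^2n=o(\sigma)$.

Now let $k\le n$ be a multiple of $d$ with $|k-\EE S|\le\sigma$. The
error~\eqref{eq:BE} is $O(L/\sigma)$. So, if $v$ is a sufficiently large constant
multiple of $L$, then $\PP(2v\le k-S\le3v)\ge\kappa L/\sigma$. Let $\mathcal C$ be a
residue class on which $la_l\rho^l\asymp h(l)$. Both $\mathcal C$ and the values of $S$
lie in $d\mathbb Z$. Applying~\eqref{eq:shift} with boundedly many bounded shifts gives
\[
\PP(v\le k-S\le3v,\ k-S\in\mathcal C)\ge\kappa L/\sigma .
\]
For $l\in\mathcal C\cap[v,3v]$ we have $l\lambda_l\ge\kappa h(L)$. Therefore
\[
k\,\PP(S=k)=\sum_ll\lambda_l\,\PP(S=k-l)\ge\kappa Lh(L)/\sigma,
\]
and so $\PP(S=k)\ge\kappa/\sigma$. By~\eqref{eq:acc}, \eqref{eq:moments}
and~\eqref{eq:cofactor}, the expected number of trials is
$\tO(\sigma/L)=\tO(\sqrt{n/L})$.

Take $L_0=\min(\sqrt n,L\log^2n)$. The sum $\sum_{l>L_0}\lambda_l$ is at most
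$2\sqrt n$ if $L_0=\sqrt n$, and is negligible otherwise. The total cost is thus
$\tO(\min(\sqrt n,L)\sqrt{n/L})=\tO(n^{3/4})$.

\medskip
\emph{Case 2: $A$ is wild at $\rho$.} Define $z_*=\rho e^{-t}$ by $\Theta G(z_*)=n$.
Then $A(z_*)\le n$, so wildness gives $1/t=n^{o(1)}$. Put $\eta=(t/(4\log n))^\beta$.
For $0\le u\le\eta$, Lemma~\ref{lem:growth} bounds the derivative of
$\log(2+A(z_*e^u))$ by $1/\eta$, as long as this function stays below $2\log n$. Hence
$A(z_*e^\eta)=O(n)$. It follows that $G$, $\Theta G$ and $T$ are $n^{O(1)}$ at
$z_*e^{\eta/2}$. So, for $z\le z_*$, the weights $\lambda_l$ and $\tau_l$ are
negligible beyond $l=\eta^{-1}\log^2n=n^{o(1)}$. In particular the exact tables up to
$m$ suffice.

Choose $z$ by bisection so that $n-2\le\sum_{l\le m}l\lambda_l\le n-1$. Then $z<z_*$
and $\EE S=n+O(1)$. Both $\sigma^2$ and $\sum_ll^3\lambda_l$ are $n^{1+o(1)}$. Also
$W=O(\tau/n)$ and $\Lambda=O(n)$.

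Since $\Theta G(z)\le\Theta A(z)/(1-z)$, some $l=n^{o(1)}$ satisfies
$a_lz^l\ge n^{1-o(1)}$. This $l$ tends to infinity, so the monomial terms of $A$ do not
contribute to $a_l$. By Lemma~\ref{lem:terms}(i), both $\lambda_l$ and $\lambda_{l+q}$
are at least $n^{1-o(1)}$, for a fixed $q$. We can therefore write $S=S'+S''$ with
independent summands, where $S''=lN+(l+q)N'$ and $N,N'$ are independent Poisson
variables of mean $n^{1/5}$.

Every multiple of $\gcd(l,q)$ within $n^{1/10}$ of $\EE S''$ is attained by a pair
$(N,N')$ within $O(n^{1/10})$ of its mean. So it has probability at least
$\kappa n^{-1/5}$. Let $k\in[n-m,n]$ be a multiple of $d$. By~\eqref{eq:BE} applied to
$S'$, we have
\[
\PP\bigl(|k-S'-\EE S''|\le n^{1/10}/2\bigr)\ge n^{-2/5-o(1)}.
\]
Some residue of $S'$ modulo $q$ carries at least a fraction $1/q$ of this probability.
Hence $\PP(S=k-u)\ge n^{-3/5-o(1)}$ for some bounded $u$ in the support of $M$.
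By~\eqref{eq:shift} the same bound holds for $\PP(S=k)$, and then for~\eqref{eq:acc}.
With $L_0=m\le n^{1/10}$, the total cost is at most $n^{7/10+o(1)}$.
\end{proof}

Let us call a species $\cB$ \emph{efficient} if, whenever $b_k>0$, a uniform unlabeled
structure of size $k$ can be generated in expected time $O(k+1)$, preprocessing
included, with $\log_2b_k+o(k)$ expected bits as $k\to\infty$.

\begin{proposition}\label{prop:wild}
Suppose that the species $\cB_f$ are efficient. Then an accepted profile can be
completed, up to isomorphism, to the structure of a random derivation of $C$ of size
$n$. This takes expected time $O(n)$ and at most $\log_2c_n+o(n)$ expected bits.
\end{proposition}
\begin{proof}
For each component of size $l$, choose $(f,i)$ with $i_fi\mid l$, proportionally to
$i^{-1}[x^{l/(i_fi)}]B_f$. Multiplied by $z^l$, these weights are known and have sum
$\lambda_l$. A trial is accepted with probability at least $1/n$, so sizes with
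$\lambda_l<n^{-K/2}$ are rare in the sense of Section~\ref{sec:model}. Hence the choice
costs time $O(l)$ and $O(\log(l+1))$ bits. Then call the sampler of $\cB_f$ and
replicate its output. The expected time is $O(l)$.

For the $T$-part, of size $j$, we use the slow sampler if $j\le m$. We also use it if
$j$ lies in a range of negligible probability. This leaves only Case 1. If $\rho<1$,
then $j$ lies in a large class of $T$, and Proposition~\ref{prop:regular} applies. If
$\rho=1$, then $j=\tO(\sqrt n)$. We split $j$ between the rational part and $D$ by a
linear scan, and choose the summand of $D$ as above. Proposition~\ref{prop:regular} then
applies to the rational part and to $\Theta B$, which are fully regular at $1$.

The series $B_f$ has radius at least $\rho^{i_f}$. So, for every $\gamma>0$, a part of
size $l$ costs at most $l(\log_2(1/\rho)+\gamma)+O_\gamma(1)$ bits, apart from $o(n)$
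bits for the slow sampler. The expected number of components is $o(n)$. Indeed, for
fixed $l_0$ there are at most $n/l_0$ components of size above $l_0$. The number of the
others drawn in step (2) is Poisson with bounded mean, so it exceeds $\log^2n$ with
negligible probability, even given acceptance. The total is therefore at most
$n\log_2(1/\rho)+o(n)$ bits. Finally, the probability of acceptance equals
$c_n/\Omega$, and $\Omega\ge\kappa\rho^{-n}/n$. Hence
$\log_2c_n\ge n\log_2(1/\rho)-O(\log n)$.
\end{proof}

\subsection{Samplers for specifiable species}
\begin{theorem}\label{thm:main}
Let $\cA$ be a species such that $\cA$ or $\cA^\circ$ is specifiable, and let $a_n$ be
its number of unlabeled structures of size $n$. There is an algorithm on a word RAM with
fair bits that, given $n\ge1$ with $a_n>0$, returns an exactly uniform unlabeled
$\cA$-structure of size $n$. Its expected running time is $O(n)$, preprocessing
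included, and it reads $\log_2a_n+o(n)$ random bits on average.
\end{theorem}

As in~\cite{BFKV}, the structure is returned in the form given by the specification.

\begin{proof}
Cycle-pointing is unbiased and multiplies $a_n$ by $n$. So we may assume that $\cA$
itself is specifiable. We treat the variables in order of dependency. The argument of a
set factor precedes the variable under consideration, so by induction it is efficient.

Decompose the series of $\cA$ as in Lemma~\ref{lem:terms}(iii), and discard the terms
with $c_n=0$. By Lemma~\ref{lem:terms}(i), for large $n$ this depends only on a residue
of $n$. To each remaining summand $C$ we attach a number $\Omega_C$ and a trial that
succeeds with probability $c_n/\Omega_C$.
\begin{itemize}
\item For a wild term we use Lemmas~\ref{lem:trial} and~\ref{lem:profile}, and complete
a successful trial by Proposition~\ref{prop:wild}. For all other summands,
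$\Omega_C=c_n$ and the trial always succeeds.
\item For a regular term, $n$ lies in a large class by Lemma~\ref{lem:terms}(i). So
$\log c_n$ is known by Lemma~\ref{lem:tables}, and it equals
$n\log(1/\rho)+O(\log n)$. We apply Proposition~\ref{prop:regular}.
\item For $\kappa x^c\sum_{j\ge2}\phi(j)E(x^j)$, the series $E$ is a regular term. Each
$e_k$ with $k\le n$ is tabulated exactly, or is zero, or lies in a large class, so we
have it with relative error $n^{-K}$. We choose a divisor $j\ge2$ of $n-c$
proportionally to $\phi(j)e_{(n-c)/j}$, and apply Proposition~\ref{prop:regular} to $E$.
\item For a remainder we use the slow sampler. Its share of $\sum_C\Omega_C$ is
negligible.
\end{itemize}

Choose a summand proportionally to $\Omega_C$, run its trial, and repeat until a trial
succeeds. The probabilities of this choice are known, since the logarithms of the
relevant $\Omega_C$ are. A round succeeds with the summand $C$ with probability
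$c_n/\sum_{C'}\Omega_{C'}$, and then yields the structure of a random derivation of $C$.
So the output is uniform.

The expected number of trials for $C$ is $\Omega_C/a_n\le\Omega_C/c_n$. By
Lemma~\ref{lem:profile}, all trials together use $O(n^{4/5})$ expected time and bits.
Only one trial is completed. This takes expected time $O(n)$ and at most
$\log_2a_n+o(n)$ expected bits. The matching lower bound on the number of bits is the
one from~\cite{KY}.
\end{proof}

\begin{remark}
The specification is fixed. The program contains finitely many rational constants that
depend on it, such as periods and bounds for error terms, and we do not claim that they
can be computed from the specification. When $a_n$ grows subexponentially, the term
$o(n)$ may exceed $\log_2a_n$. The theorem does not cover terminals that are given only
through a black-box Boltzmann sampler, or infinite terminals obtained by unpointing.
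\end{remark}

\subsection{Examples}
Theorem~\ref{thm:main} applies directly to rooted nonplane trees
$\cR=X\cdot\Set\circ\cR$, and to unlabeled functional digraphs $\Set\circ\Cyc\circ\cR$.
Both are regular. Integer partitions, $\Set\circ(X\cdot\Seq)$, fall under Case 1 of
Lemma~\ref{lem:profile}. Rooted nonplane trees of height at most $h$, given by
$\cR_0=X$ and $\cR_{h+1}=X\cdot\Set\circ\cR_h$, fall under Case 2 for each fixed
$h\ge3$. We finish with the unrooted classes for which~\cite{BFKV} gives exact-size
samplers of quadratic cost.

\begin{proposition}
The following species are efficient: free trees and unrooted plane trees, with arbitrary
degrees or with degrees in a given finite set; connected cacti graphs; and connected
outerplanar graphs.
\end{proposition}
\begin{proof}
For the families of trees, the cycle-pointed species are specifiable
by~\cite[\S4.1]{BFKV}. For instance, free trees satisfy
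\[
\cF^\circ=X^\circ\star(\Set\circ\cR)+(\Set^{[2]})^\cst\circledcirc\cR
+(\Set^\cst\circledcirc\cR)\star X .
\]

Let $\cG$ be one of the two species of graphs, and let $\cB$ be its species of blocks.
We use two results of~\cite[\S4.2]{BFKV}. The first is the block decomposition
\[
\mathcal H=X\cdot\Set\circ\mathcal K,\qquad\mathcal K=\cB'\circ\mathcal H,\qquad
\cG^\circ=X^\circ\star(\Set\circ\mathcal K)+\cB^\cst\circledcirc\mathcal H
+(\Set^\cst\circledcirc\mathcal K)\star X .
\]
The second is the coding of the symmetries of polygons and dissections by sequences and
plane trees. It gives cycle index sums of the form
\begin{align*}
Z_{\cB'}&=\tfrac12\bigl(F_1(s_1)+(s_1+s_2)F_2(s_2)\bigr),\\
\bar Z_{\cB^\cst}&=\tfrac12\sum_{i\ge2}\phi(i)\,t_iF_3(s_i)
+\tfrac12t_2\bigl(F_4(s_2)+s_1F_5(s_2)+s_1^2F_6(s_2)\bigr),
\end{align*}
where the $F_j$ count context-free classes. Substitute $H$ for the atom in their
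grammars, and put $s_i=H(x^i)$ and $t_i=(\Theta H)(x^i)$. This gives a P\'olya system
with an unknown $C$ that presents $\cG^\circ$. It satisfies (P1) and (P2) if the
substituted context-free unknowns are also declared principal.

A graph with $n$ vertices has between $1$ and $n$ rootings, so
$H\preceq C\preceq\Theta H$. The series $H$ lies in a nonlinear component, and its
coefficients are positive integers for all $n\ge1$. So its radius $\rho$ is less than
$1$, it is finite at $\rho$, and all its sections have radius $\rho$, as in
Lemma~\ref{lem:terms}(i). By Proposition~\ref{prop:dich}, $C$ is fully regular at $\rho$
and all its classes are large. Proposition~\ref{prop:regular} completes the proof.
\end{proof}

\end{document}
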